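\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\packlist{\setlength{\itemsep}{1pt}
\setlength{\parskip}{0pt}\setlength{\parsep}{0pt}}
\newcounter{cond}
\newenvironment{conditions}{\begin{enumerate}\packlist\setcounter{enumi}{\value{cond}}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi\theenumi}{\setcounter{cond}{\value{enumi}}\end{enumerate}}
\newcommand\tO{{\widetilde O}}

\begin{document}

\title{Combinatorial coloring of 3-colorable graphs by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At FOCS'12, Kawarabayashi and Thorup gave a combinatorial polynomial-time
algorithm that colors 3-colorable graphs with $\tO(n^{4/11})$ colors. Their main
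theorem gives progress towards $\tO((n/\Delta)^{4/7})$ colors when the minimum
degree is $\Delta$. We give a short proof of this theorem from first principles.
The recursion over sparse cuts is replaced by one test on pairs of vertices, and
its analysis by one double count. Repeating the count shows that for
$\Delta\geq\sqrt n$, the same algorithm makes progress towards
$\tO(\sqrt{n/\Delta})$ colors. This slightly sharpens the STOC'24 bound of
Kawarabayashi, Thorup, and Yoneda.
\end{abstract}

\section{Introduction}
Anyone who has been stuck in a Sudoku knows a way forward: pencil in a guess,
follow the forced moves, and if they clash, you have learned something for sure.
The same works when coloring a graph with red, green, and blue. Guess that two
vertices have different colors. If this leads to a clash, they can be merged, and
the graph gets smaller. The question is how long a chain of forced moves one has
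to follow. We will see that for the best known combinatorial coloring bound,
three moves are enough.

Deciding 3-colorability was proved NP-hard at STOC'74 \cite{GJS76}, so in
polynomial time one has to settle for more colors. For a 3-colorable graph on $n$
vertices, Wigderson \cite{Wig83} used $O(n^{1/2})$ colors at STOC'82. Blum
\cite{Blum94} reached $\tO(n^{2/5})$ at STOC'89 and $\tO(n^{3/8})$ at FOCS'90. At
FOCS'12, Kawarabayashi and Thorup \cite{KT12} reached $\tO(n^{4/11})$, which is
still the best purely combinatorial bound (see \cite{DKYY26}). It follows from
their main theorem: with minimum degree $\Delta$, one can make progress, in the
sense of Blum, towards $\tO((n/\Delta)^{4/7})$ colors.

Such theorems also complement semi-definite programming (SDP), which works best
for small degrees. SDP was brought to the problem by Karger, Motwani, and Sudan
\cite{KMS98} at FOCS'94, and developed in \cite{BK97,ACC06,Chl07}. For the large
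degrees relevant to this combination, Kawarabayashi and Thorup \cite{KT17} put
an outer recursion around their algorithm. At STOC'24, together with Yoneda
\cite{KTY24}, they added a second kind of cut, and obtained progress towards
$2^{(\log\log n)^2}\sqrt{n/\Delta}$ colors for $\Delta>\sqrt n$. In 2026 the SDP
side has moved quickly \cite{BHL26,NT26,MM26,Ana26}. The best bound we know of is
$O(n^{0.1537})$, in a preprint of Deguchi, Kawarabayashi, Yoneda, and Yoneda
\cite{DKYY26}, who use \cite{KTY24} as a black box for large degrees.

The known hardness results are far weaker. Finding a 5-coloring is NP-hard
\cite{BBKO21}, and a recent preprint \cite{OAI26} announces the same for every
constant number of colors.

Here we give a short and self-contained proof of the main theorem of \cite{KT12},
for all $\Delta$ (Theorem~\ref{thm:main}). With half a page more, we also get the
combinatorial theorem of \cite{KTY24}, with the factor $2^{(\log\log n)^2}$
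reduced to $O(\log^{3/2}n)$ (Theorem~\ref{thm:sqrt}).

\paragraph{Techniques}
The proofs in \cite{KT12,KT17,KTY24} start from a second neighborhood with nearly
regular degrees. They grow two vertex sets until neither can be extended, recurse
on the resulting sparse cut, and keep account of the edges lost in the recursion.
We need none of these steps. We define directly when two vertices are
\emph{tied}, and show in three moves that a tie gives progress
(Lemma~\ref{lem:correct}). If there are no ties, then counting one set of triples
in two ways (Lemma~\ref{lem:count}) shows that a known 2-colorable set is large,
which is also progress.

The ties and the count are our contribution, and they build on earlier ideas. The
tools in Section~\ref{sec:prelim} are Blum's. The last of our three moves is the
inference behind the $Y$-extensions of \cite{KT12}, in the form used in
\cite{KTY24}. Applying Blum's test to find a vertex colored differently from the
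root is also from \cite{KT12}. The count is of the kind familiar from dependent
random choice \cite{FS11}.

\section{Preliminaries and tools from Blum}\label{sec:prelim}
Throughout, $G=(V,E)$ is a 3-colorable graph with $n\geq 2$ vertices. We write
$N(v)$ for the set of neighbors of $v$, and $N(X)=\bigcup_{v\in X}N(v)$. A vertex
set is \emph{2-colorable} if it induces a bipartite graph. It is
\emph{multichromatic} if it gets at least two colors in \emph{every} 3-coloring
of $G$. Logarithms are binary, and $\tO$ hides powers of $\log n$. We prove all
the tools that we use.

\paragraph{Progress}
Let $k\geq1$ be a color target. Following Blum \cite{Blum94}, we make
\emph{progress towards $k$ colors} if we find one of the following.
\begin{itemize}\packlist
\item \emph{Same color:} two distinct vertices that agree in every 3-coloring.
\item \emph{Large set:} a 2-colorable set of at least $n/k$ vertices.
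\item \emph{Small neighborhood:} a non-empty independent set $X$ with
$|N(X)|\leq k|X|$.
\end{itemize}
The next lemma explains the name. It is only needed for the corollaries.

\begin{lemma}[{cf.\ \cite[Lemma 1]{Blum94}}]\label{lem:progress}
Let $k(n)$ be non-decreasing. A polynomial-time algorithm that makes progress
towards $k(n)$ colors on all 3-colorable graphs yields one that colors them with
$O(k(n)\log n)$ colors.
\end{lemma}
\begin{proof}
We work in phases. A phase starts with a copy $G'$ of $G$ and $I=\emptyset$, and
seeks progress in $G'$ while $G'$ has more than $n/2$ vertices. A same-color pair
in $G'$ is also one in $G$, so we merge it in $G$ and end the phase. For a small
neighborhood, we add $X$ to $I$, delete $X\cup N(X)$ from $G'$, and continue. For
a large set, we replace $I$ by its larger color class and stop. Unless we merged,
we end with an independent set $I$ of size at least $n/(4k)$, which we give a new
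color and remove from $G$. Thus each color removes a fraction $1/(4k)$ of the
remaining vertices.
\end{proof}

Blum's multichromatic test applies to sets of size at least
\[\Psi=\lceil n/k^2\rceil .\]

\begin{lemma}[{\cite[Corollary 4]{Blum94}}]\label{lem:test}
If $|X|\geq\Psi$, then in polynomial time we can make progress or certify that
$X$ is multichromatic.
\end{lemma}
\begin{proof}
If $X$ has only one color in some 3-coloring, then $X$ is independent and $N(X)$
is 2-colorable. We check these two properties. If one fails, $X$ is
multichromatic. If both hold, we have progress, for either $|N(X)|\leq k|X|$ or
$|N(X)|>k\Psi\geq n/k$.
\end{proof}

\paragraph{A 2-colorable second neighborhood}
We only need a weak form of Blum's second neighborhood structure, with no
regularity of degrees. Like Blum, we use that about half of some second
neighborhood has one color. We exploit this with the vertex cover technique of
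Bar-Yehuda and Even \cite{BE85} and Monien and Speckenmeyer \cite{MS85}.

\begin{lemma}\label{lem:second}
Suppose all degrees are at least $\Delta\geq1$. In polynomial time, we can find a
root vertex $r$ and a 2-colorable set $T_0$ such that the vertices of $N(r)$ have
on average at least $\Delta/(12\log n)$ neighbors in $T_0$.
\end{lemma}
\begin{proof}
Let $p_r$ be the distribution of the endpoint of a two-step random walk from $r$.
Then $p_r(T_0)$ is the average of $|N(s)\cap T_0|/|N(s)|$ over $s\in N(r)$. It
therefore suffices to get $p_r(T_0)\geq 1/(4L)$, where $L=3\log n$.

Fix a 3-coloring. Pick a vertex $s$ with probability proportional to its degree,
and two independent uniform neighbors $r$ and $t$ of $s$. Since $N(s)$ has at
most two colors, $r$ and $t$ agree with probability at least $1/2$. Since $(r,s)$
is a uniform directed edge, the distribution of $t$ given $r$ is $p_r$. Hence
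$p_r(R)\geq1/2$ for some vertex $r$ and its color class $R$. We run the following
for every $r$ and keep the best outcome, so we may assume that we have this $r$.

Start with the vertex weights $w=p_r$. As long as there is an odd cycle of length
at most $L$ with only positive weights, subtract its smallest weight from each of
its vertices. This happens at most $n$ times, and a shortest odd cycle is found
by breadth-first search. Each such cycle has at most a fraction $1/2-1/(2L)$ of
its vertices in $R$, and the total weight subtracted is at most $1$, so $R$ keeps
weight at least $1/(2L)$. The set $W$ of vertices with positive weight thus has
$w(W)\geq1/(2L)$ and contains no odd cycle of length at most $L$.

Now take a heaviest $v\in W$, and let $B_i$ be the ball of radius $i$ around $v$
in the graph induced by $W$. As $w(W)\leq n\,w(v)$, some $i\leq\log n$ has
$w(B_{i+1})\leq2w(B_i)$. The ball $B_i$ is 2-colorable, for an edge inside a
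distance layer would give an odd cycle of length at most $2i+1\leq L$. We keep
$B_i$, delete $B_{i+1}$ from $W$, and repeat until $W$ is empty. No edge joins two
kept balls, so their union $T_0$ is 2-colorable. It has at least half the weight,
so $p_r(T_0)\geq w(T_0)\geq1/(4L)$.
\end{proof}

\section{The coloring algorithm}\label{sec:alg}
We are given a target $k$ and a graph with all degrees at least $\Delta\geq 1$. We
compute $r$ and $T_0$ by Lemma~\ref{lem:second}, and set $S_0=N(r)$. For every
vertex $t$, let
\[Y(t)=N\bigl(N(r)\cap N(t)\bigr).\]

\paragraph{Links and ties}
Vertices $t$ and $t'$ are \emph{linked} if $|Y(t)\cap Y(t')|\geq\Psi$. For
distinct $s,s'\in S_0$, we say that $s$ is \emph{tied} to $s'$ if at least $\Psi$
neighbors of $s$ are each linked to at least $\Psi$ neighbors of $s'$.

\medskip
The algorithm just checks the following four conditions, which takes polynomial
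time.
\begin{conditions}
\item\label{c:deg} All degrees exceed $k$, and $k\leq\sqrt n$. In particular,
$|S_0|>k$ and $\Psi\leq2n/k^2$.
\item\label{c:size} $|T_0|<n/k$. In particular, $|T_0|<k\Psi$.
\item\label{c:common} Any two distinct vertices have fewer than $\Psi$ common
neighbors.
\item\label{c:tie} No vertex of $S_0$ is tied to another.
\end{conditions}
We first show that a violated condition gives progress. Afterwards we show that
for suitable $k$, some condition must be violated.

\section{Correctness}
\begin{lemma}\label{lem:correct}
If one of \ref{c:deg}--\ref{c:tie} fails, we can make progress towards $k$ colors
in polynomial time.
\end{lemma}
\begin{proof}
The first three cases are standard \cite{Wig83,Blum94}. A vertex of degree at
most $k$ has a small neighborhood. If there is none and $k>\sqrt n$, then $N(r)$
is a large set. If \ref{c:size} fails, then $T_0$ is a large set. If $s$ and $s'$
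violate \ref{c:common}, we apply Lemma~\ref{lem:test} to $N(s)\cap N(s')$. This
set has only one color whenever $s$ and $s'$ disagree, so if it is multichromatic,
we have a same-color pair.

Finally, suppose that $s$ is tied to $s'$. Let $U(t)$ be the set of neighbors of
$s'$ linked to $t$, and let $U=\{t\in N(s):|U(t)|\geq\Psi\}$. We apply
Lemma~\ref{lem:test} to the sets
\[U,\qquad U(t),\qquad Y(t)\cap Y(t')\qquad\quad(t\in U,\ t'\in U(t)),\]
each of size at least $\Psi$. Unless we make progress, they are all
multichromatic. We claim that $s$ and $s'$ are then a same-color pair. If not,
there is a 3-coloring with $r$ red, $s$ blue, and $s'$ green, and we make three
moves.
\begin{enumerate}\packlist
\item The multichromatic set $U\subseteq N(s)$ has no blue, so it has a green
vertex $t$.
\item The multichromatic set $U(t)\subseteq N(s')$ has no green, so it has a blue
vertex $t'$.
\item Now $N(r)\cap N(t)$ is all blue and $N(r)\cap N(t')$ is all green, so
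$Y(t)\cap Y(t')$ is all red.
\end{enumerate}
But $Y(t)\cap Y(t')$ is multichromatic, a contradiction.
\end{proof}

\section{Counting unlinked pairs}\label{sec:count}
In Sections~\ref{sec:count}--\ref{sec:repeat}, we assume \ref{c:deg}--\ref{c:tie}
and look for a contradiction, so nothing there has to be computed. A
\emph{subproblem} is a pair $(S,T)$ of non-empty sets $S\subseteq S_0$ and
$T\subseteq T_0$. An \emph{$(m,a)$-fan} at $y\in T$ consists of $m$ distinct
vertices $s_1,\ldots,s_m\in N(y)\cap S$ together with pairwise disjoint sets
$A_i\subseteq N(s_i)\cap T$, each of size $a$.

\begin{lemma}\label{lem:count}
Let $a\geq\Psi$. If a subproblem $(S,T)$ has an $(m,a)$-fan at every $y\in T$,
then
\[m(m-1)(a-\Psi)^2<|T|\,\Psi .\]
\end{lemma}
\begin{proof}
We count the triples $(y,t,t')\in T^3$ where $t$ and $t'$ are not linked and
$y\in Y(t)\cap Y(t')$. An unlinked pair leaves fewer than $\Psi$ choices for $y$,
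so there are fewer than $|T|^2\Psi$ triples.

Now fix $y$ and its fan. For every $t\in A_i$ we have $y\in Y(t)$, since $s_i$ is
adjacent to $r$, $t$, and $y$. For $i\neq j$, we know from \ref{c:tie} that $s_i$
is not tied to $s_j$. Hence at least $a-\Psi$ vertices of $A_i$ are each linked
to fewer than $\Psi$ vertices of $A_j$, and $A_i\times A_j$ contains at least
$(a-\Psi)^2$ unlinked pairs. The products $A_i\times A_j$ are disjoint, so
summing over $y$, we get at least $|T|\,m(m-1)(a-\Psi)^2$ triples.
\end{proof}

\section{Degrees and the color target}
To get fans, we only need lower bounds on degrees. We view a subproblem $(S,T)$
as a bipartite graph, where a vertex in $S\cap T$ has a separate copy on each
side. Its number of edges is $e(S,T)=\sum_{s\in S}|N(s)\cap T|$. We use the usual
removal of low-degree vertices.

\begin{lemma}\label{lem:prune}
Let $(S,T)$ be a subproblem with $e(S,T)\geq\alpha|S|+\beta|T|$, where
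$\alpha,\beta>0$. Then it contains a subproblem $(S',T')$ with all degrees at
least $\alpha$ from $S'$ to $T'$, and at least $\beta$ from $T'$ to $S'$.
\end{lemma}
\begin{proof}
Delete vertices of too small degree, one at a time, as long as possible. Fewer
than $\alpha|S|+\beta|T|$ edges are lost, so some edge survives.
\end{proof}

Let $q=\lceil k^{1/4}\rceil+1$, and suppose that
\begin{equation}\label{eq:need}
\Delta\geq36\,q\Psi\log n .
\end{equation}
By \ref{c:deg} and \ref{c:size}, we have $|T_0|<\Psi|S_0|$, so
Lemma~\ref{lem:second} gives
\[e(S_0,T_0)\geq3q\Psi|S_0|\geq2q\Psi|S_0|+q|T_0| .\]
By Lemma~\ref{lem:prune}, some subproblem $(S,T)$ has degrees at least $2q\Psi$
from $S$ to $T$, and at least $q$ from $T$ to $S$.

For any $y\in T$, pick $q$ of its neighbors in $S$. By \ref{c:common}, each of
them has at least $2q\Psi-(q-1)\Psi\geq q\Psi$ neighbors in $T$ that it shares with
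none of the other $q-1$. So there is a $(q,q\Psi)$-fan at every $y\in T$, and
Lemma~\ref{lem:count} gives
\[|T|>q(q-1)^3\,\Psi>k\Psi .\]
This contradicts \ref{c:size}.

It remains to choose $k$. Since $q\leq3k^{1/4}$ and $\Psi\leq2n/k^2$, inequality
\eqref{eq:need} holds whenever
\begin{equation}\label{eq:final}
k^{7/4}\geq216\,(n/\Delta)\log n .
\end{equation}
For such $k$, one of \ref{c:deg}--\ref{c:tie} must fail, and
Lemma~\ref{lem:correct} gives progress. We have proved the main theorem of
\cite{KT12}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given a 3-colorable
graph with $n$ vertices and all degrees at least $\Delta\geq1$, makes progress
towards $O\bigl(((n/\Delta)\log n)^{4/7}\bigr)$ colors.
\end{theorem}

For a general graph, take $k=\lceil(216\,n\log n)^{4/11}\rceil$. A vertex of
degree at most $k$ is progress by itself. Otherwise we can use $\Delta=k$, which
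satisfies \eqref{eq:final}. Lemma~\ref{lem:progress} now gives the coloring.

\begin{corollary}
There is a deterministic combinatorial polynomial-time algorithm that uses
$\tO(n^{4/11})$ colors on every 3-colorable graph with $n$ vertices.
\end{corollary}

\section{Repeating the count for large degrees}\label{sec:repeat}
Lemma~\ref{lem:count} says that some vertex has no large fan. A largest fan at
that vertex gives a smaller subproblem, to which the lemma applies again. This
yields the recurrence $|T_{j+1}|=O(\sqrt{\Psi|T_j|})$, which was obtained in
\cite{KTY24} from sparse cuts and side cuts. The algorithm is unchanged.

Assume that $\Delta\geq\sqrt n$ and that $n$ exceeds a suitable constant. Set
\[k=\bigl\lceil(12\log n)^{3/2}\sqrt{n/\Delta}\,\bigr\rceil,\qquad
J=\lceil\log\log n\rceil,\qquad d_j=18\cdot4^{J-j}\,\Psi .\]
Still assuming \ref{c:deg}--\ref{c:tie}, we construct subproblems $(S_j,T_j)$ for
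$j=0,\ldots,J$ such that, with $x_j=2|T_j|/d_j$,
\begin{conditions}
\item\label{c:dense} $e(S_j,T_j)\geq d_j|S_j|$, and hence $x_j\geq2$;
\item\label{c:big} $|S_j|\geq x_j^2$.
\end{conditions}
For $j=0$, we have $d_0\leq144\,(n/k^2)\log^2n\leq\Delta/(12\log n)$, so
\ref{c:dense} follows from Lemma~\ref{lem:second}. By \ref{c:size}, we have
$x_0\leq k/(9\log^2n)$, so $x_0^2=O(n/(\Delta\log n))$. For large $n$, this is at
most $n/\Delta\leq\Delta\leq|S_0|$, proving \ref{c:big}.

\begin{lemma}\label{lem:step}
If $j<J$ and $(S_j,T_j)$ satisfies \ref{c:dense} and \ref{c:big}, then so does
some $(S_{j+1},T_{j+1})$ with $4\leq x_{j+1}\leq\sqrt{x_j}$.
\end{lemma}
\begin{proof}
Let $a=d_{j+1}=d_j/4$, so $a\geq18\Psi$ and $|T_j|=2ax_j$. By \ref{c:dense}, we
can apply Lemma~\ref{lem:prune} with $\alpha=2a$ and $\beta=|S_j|/x_j$. Call the
result $(S,T)$, and let $m\geq1$ be the largest integer such that $(S,T)$ has an
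$(m,a)$-fan at every vertex of $T$. Pick $y\in T$ with no $(m+1,a)$-fan, take an
$(m,a)$-fan at $y$, and set
\[S_{j+1}=N(y)\cap S,\qquad T_{j+1}=A_1\cup\cdots\cup A_m .\]
Every $s\in S_{j+1}$ has at least $a$ neighbors in $T_{j+1}$. Otherwise $s$ would
be none of the $s_i$ and would have $a$ neighbors in $T\setminus T_{j+1}$, so it
would extend the fan. This proves \ref{c:dense} for $j+1$.

We have $x_{j+1}=2m$ and $|S_{j+1}|\geq\beta\geq x_j\geq2$. If $m=1$, then two
vertices of $S_{j+1}$ are adjacent to all of $A_1$, contradicting \ref{c:common}.
So $m\geq2$. Since $(a-\Psi)^2\geq16a\Psi$ and $|T|\leq2ax_j$,
Lemma~\ref{lem:count} gives $8m(m-1)<x_j$. The remaining claims now follow from
\[16\leq x_{j+1}^2=4m^2\leq8m(m-1)<x_j\leq|S_{j+1}| .\qedhere\]
\end{proof}

After $J$ steps, we get $4\leq x_J\leq x_0^{1/2^J}\leq n^{1/\log n}=2$, a
contradiction. So again Lemma~\ref{lem:correct} gives progress.

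\begin{theorem}\label{thm:sqrt}
Given a 3-colorable graph with $n$ vertices and all degrees at least
$\Delta\geq\sqrt n$, the algorithm of Section~\ref{sec:alg} makes progress towards
$O\bigl(\sqrt{n/\Delta}\,\log^{3/2}n\bigr)$ colors in polynomial time.
\end{theorem}

\section{Combining with SDP}
Theorems~\ref{thm:main} and~\ref{thm:sqrt} deliver progress of Blum's types, so
they can replace the theorems of \cite{KT12,KTY24} wherever these are combined
with SDP. We spell out the simplest combination, following \cite{BK97,KT12}.
Karger, Motwani, and Sudan \cite{KMS98} color any 3-colorable graph of maximum
degree $d$ with $\tO(d^{1/3})$ colors in randomized polynomial time.

Consider a phase in the proof of Lemma~\ref{lem:progress}, and let
$\Delta=n^{3/5}$. Whenever $G'$ has a vertex of degree below $\Delta$, we move it
from $G'$ to a set $D$. At all other times, Theorem~\ref{thm:sqrt} gives progress
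in $G'$ towards $k=\tO(n^{1/5})$ colors. Suppose that the phase ends without a
merge. If $|D|<n/4$, then $|I|\geq n/(8k)$ as before. Otherwise, since $D$ spans
fewer than $\Delta|D|$ edges, at least $n/8$ of its vertices induce a graph of
maximum degree below $4\Delta$. We color this graph by \cite{KMS98} and let $I$ be
the largest color class. In both cases, $|I|\geq n/\tO(n^{1/5})$.

\begin{corollary}
There is a randomized polynomial-time algorithm that uses $\tO(n^{1/5})$ colors
on every 3-colorable graph with $n$ vertices.
\end{corollary}

This is already below the SDP-based bound of \cite{KT12}. The stronger SDP
algorithms cited in the introduction give smaller exponents.

\end{document}
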